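\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\bis}{\mathsf{bis}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\title{The sharp threshold for stable sampling of the\\ anti-ferromagnetic Ising model on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

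\begin{document}
\maketitle

\begin{abstract}
We show that, for every average degree $d>1$, the threshold for stable sampling of the anti-ferromagnetic Ising model on a sparse random graph is the Kesten--Stigum bound. If $d\tanh^2\beta>1$, every stable algorithm has error bounded away from zero in normalized $W_2$ distance. If $d\tanh^2\beta<1$, a stable linear-time algorithm achieves any prescribed error. Both statements also hold for the max-bisection distribution. The earlier hardness theorem of Huang, Perkins, and Potechin concerns large $d$ and locates the threshold only asymptotically.

The hardness result rests on a proof of disorder chaos at every fixed degree and every positive temperature. In place of a comparison with the Sherrington--Kirkpatrick model, we interpolate between two copies of the sparse model that carry opposite external fields.
\end{abstract}

\section{Introduction}

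A spin glass is expected to be easy to sample at high temperature and hard to sample once replica symmetry breaks. For the Sherrington--Kirkpatrick (SK) model this is a theorem if one considers \emph{stable} algorithms, whose output law moves little when the input is slightly perturbed. El Alaoui, Montanari, and Sellke~\cite{EMS} ruled out stable samplers for $\beta>1$, and their algorithm, with the analysis of Celentano~\cite{Cel}, is a stable sampler in Wasserstein distance for $\beta<1$. The obstruction is \emph{disorder chaos}: samples from the original and the perturbed system are nearly orthogonal.

For the anti-ferromagnetic Ising model on a random graph of average degree $d$, replica symmetry breaks at the Kesten--Stigum bound~\cite{MNS,CKPZ,CLMS}. Huang, Perkins, and Potechin~\cite{HPP} brought the hardness argument to this model by comparing it with the SK model. Their theorem concerns inverse temperature $b/\sqrt d$, with $b>1$ fixed and $d$ sufficiently large. Earlier, Chen and Panchenko~\cite{CP} had used such a comparison to prove approximate chaos at zero temperature and large degree. At fixed degree, chaos is known for diluted spin glasses with symmetric random couplings~\cite{CKS}. The anti-ferromagnet has no random signs, and hence lacks the gauge symmetry of those models.

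On the algorithmic side, Glauber dynamics is known to mix rapidly in related sparse models up to a constant multiple of $1/\sqrt d$; see for example~\cite{LMRW}. On random regular graphs the partition function can be approximated up to the Kesten--Stigum bound~\cite{BHLLR,CWZ}, but this does not directly give a sampler~\cite{BHLLR}. Galanis and Zhang~\cite{GZ} sample colourings of $G(n,d/n)$ in total variation down to the asymptotic non-reconstruction threshold, and note that their analysis does not cover the whole non-reconstruction range of the Ising anti-ferromagnet. On the infinite regular tree, a preprint of OpenAI~\cite{OAI} shows that the free Ising measure is a factor of i.i.d.\ up to and including the Kesten--Stigum bound, proving a conjecture of Nam, Sly, and Zhang~\cite{NSZ}.

In this paper we locate the threshold for stable sampling exactly, at every average degree.

\subsection{Main Results}

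We use the Poissonized multigraph of~\cite{HPP}. Let $\bA$ be an $n\times n$ matrix with independent $\Po(d/2n)$ entries, and place $\bA_{ij}$ edges between $i$ and $j$ for each ordered pair $(i,j)$. The \emph{Gibbs distribution} on $\{-1,1\}^n$ is
\[
\mu_{\beta,\bA}(\sigma)\propto\exp(-\beta H(\sigma;\bA)),\qquad H(\sigma;\bA)=\sum_{i,j}\bA_{ij}\sigma_i\sigma_j .
\]
We write $\mu^\bis_{\beta,\bA}$ for this measure conditioned on the set of \emph{bisections} $\{|\sum_i\sigma_i|\le1\}$. The Kesten--Stigum bound is
\[
\beta^\dag(d)=\operatorname{artanh}(1/\sqrt d)\quad(d>1),\qquad \beta^\dag(d)=\infty\quad(d\le1).
\]
Distances between measures on $\{-1,1\}^n$ are given by
\[
W_{2,n}(\mu,\nu)=\inf\Big(\E\,\tfrac1n\|\sigma-\sigma'\|_2^2\Big)^{1/2},
\]
where the infimum runs over couplings of $\sigma\sim\mu$ and $\sigma'\sim\nu$.

For $t\in(0,1]$, write $\bA=\bA^\circ+\bA'$ and $\bA_t=\bA^\circ+\bA''$. Here the three matrices $\bA^\circ,\bA',\bA''$ have independent Poisson entries, of means $(1-t)d/2n$, $td/2n$ and $td/2n$ respectively. As in~\cite{EMS,HPP}, a family of randomized algorithms with output laws $\mu^\alg_{\beta,\bA}$ is \emph{stable} at $\beta$ if
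\begin{equation}\label{eq:stable}
\lim_{t\to0}\limsup_{n\to\infty}\E\,W_{2,n}(\mu^\alg_{\beta,\bA},\mu^\alg_{\beta,\bA_t})=0 .
\end{equation}
No bound on the running time is part of this definition.

\begin{theorem}\label{thm:hard}
For every $d>1$ and $\beta>\beta^\dag(d)$ there is $c=c(d,\beta)>0$ such that every family of algorithms that is stable at $\beta$ satisfies
\[
\liminf_{n\to\infty}\E\,W_{2,n}(\mu^\alg_{\beta,\bA},\mu_{\beta,\bA})\ge c .
\]
The same holds with $\mu^\bis_{\beta,\bA}$ in place of $\mu_{\beta,\bA}$.
\end{theorem}

Since $\sqrt d\,\beta^\dag(d)\to1$, this contains Theorem~1.1 of~\cite{HPP} and the max-bisection case of their Theorem~1.2. The next result shows that $\beta^\dag(d)$ cannot be lowered. Running times count operations on real numbers, including elementary functions and Gaussian samples.

\begin{theorem}\label{thm:easy}
Let $d>0$ and $0\le\beta<\beta^\dag(d)$. For every $\epsilon>0$ there is a stable algorithm with expected running time $O(n)$ such that
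\[
\limsup_{n\to\infty}\E\,W_{2,n}(\mu^\alg_{\beta,\bA},\mu_{\beta,\bA})\le\epsilon .
\]
There is also a stable family with expected running time $O(n\log n)$ whose error tends to zero. The same statements hold for $\mu^\bis_{\beta,\bA}$ whenever $|\beta|<\beta^\dag(d)$.
\end{theorem}

The main step towards Theorem~\ref{thm:hard} is the following. The \emph{overlap} of two configurations is $R_{1,2}=\frac1n\sum_i\sigma^1_i\sigma^2_i$, and $\langle\cdot\rangle_{\bA,\bA_t}$ is the average over independent $\sigma^1\sim\mu_{\beta,\bA}$ and $\sigma^2\sim\mu_{\beta,\bA_t}$.

\begin{theorem}\label{thm:chaos}
For every $d>0$, $\beta\ge0$ and $t\in(0,1]$,
\[
\lim_{n\to\infty}\E\langle R_{1,2}^2\rangle_{\bA,\bA_t}=0 .
\]
The same holds for the bisection model.
\end{theorem}

The corresponding estimate in~\cite{HPP} takes $n\to\infty$ and then $d\to\infty$ with $t$ fixed. The degree it requires may therefore depend on $t$, whereas \eqref{eq:stable} sends $t\to0$ at a fixed degree. We do not see how to exchange these limits using that estimate alone. Theorem~\ref{thm:chaos} makes the exchange unnecessary, and our proofs use no result of~\cite{HPP}.

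We do not decide the single point $\beta=\beta^\dag(d)$; in view of~\cite{OAI} we expect a stable sampler to exist there. We also prove no hardness for min-bisection ($\beta<0$), where our interpolation has the wrong sign. Theorem~\ref{thm:easy} gives no rate of convergence and no total variation guarantee. Finally, Theorem~\ref{thm:hard} concerns stable algorithms only; in other models, obstructions of this kind can coexist with polynomial-time samplers~\cite{MS}.

\subsection{Techniques}

Following~\cite{EMS,HPP}, we deduce hardness from two facts: the overlap vanishes after a perturbation, and it does not vanish without one.

For the first fact we expand $\langle\sigma_1\sigma_2\rangle$ in orthogonal polynomials of the disorder, in the spirit of Chatterjee~\cite{Cha}. With symmetric couplings, gauge symmetry removes the low-degree terms. Here they measure whether a sample is correlated, up to a global sign, with some local statistic $\varphi_i$ of the graph. In a low-temperature ferromagnet such a correlation exists, with $\varphi_i=1$.

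To exclude it, we take two independent copies of the model, with small fields $h\varphi_i$ on the first and $-h\varphi_i$ on the second. By spin-flip symmetry, a correlation would raise the free energy by order $h$. We then gradually rewire some edges across the two copies, as in the proofs that the limiting free energy exists~\cite{GT,FL,BGT}. Rewiring increases the free energy, but only by $O(h)$ in total, and this forces all multi-overlaps of the two halves to be close. The halves then have nearly the same local statistics, so the opposite fields cancel to first order.

For the second fact, a vanishing overlap would make a sample look locally like the broadcast process on a tree. Above $\beta^\dag(d)$ this gives a negative direction for the Bethe Hessian, which the spectral theorem of Bordenave, Lelarge, and Massouli\'e~\cite{BLM} forbids. This use of the Bethe Hessian is close to~\cite{SKZ,FM}, and the argument parallels Sly's obstruction to factors of i.i.d.\ (see~\cite{Lyo}).

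The sampler runs stochastic localization~\cite{Eld,EM} on a ball around each vertex, with shared noise, as Nam, Sly, and Zhang~\cite{NSZ} do on regular trees. We compare two solutions through the stochastic equation for their posterior means. Such a comparison is the subcritical argument of~\cite{OAI}, where regularity of the tree leads to a scalar Gr\"onwall inequality. Poisson trees have unbounded degrees, so we instead iterate an infinite system of inequalities and bound the iterates by counting subtrees. We then transfer the result to the finite graph.

\subsection{Organization}
Section~\ref{sec:overview} fixes notation and derives Theorem~\ref{thm:hard} from its two ingredients. Sections~\ref{sec:interp} and~\ref{sec:chaos} prove disorder chaos, and Section~\ref{sec:overlap} bounds the overlap from below. Section~\ref{sec:alg} analyzes the sampler, using two estimates from Appendix~\ref{app}.

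\section{Overview of the proof}\label{sec:overview}

\paragraph{Gibbs distributions}
We fix $d$ and $\beta$ and set $\theta=\tanh\beta$, so that
\[
\e^{-\beta\sigma_i\sigma_j}=\cosh\beta\,(1-\theta\sigma_i\sigma_j).
\]
The state space $\Omega_n$ is either $\{-1,1\}^n$ or the set of bisections. Unless we say otherwise, every argument covers both cases. We write $\mu_\bA$ for the Gibbs distribution on $\Omega_n$, and $\langle\cdot\rangle$ for the average over independent samples $\sigma^1,\sigma^2,\dots$ from it. The measure is invariant under $\sigma\mapsto-\sigma$, and the model is invariant under relabelling the vertices.

\paragraph{Adding edges}
We identify a multigraph with oriented edges and its matrix of multiplicities. If a matrix $\bB$ has independent $\Po(\lambda_e)$ entries and $F$ is a set of ordered pairs, the Stein--Chen identity reads
\begin{equation}\label{eq:stein}
\E\Big[f(\bB)\prod_{e\in F}\bB_e\Big]=\Big(\prod_{e\in F}\lambda_e\Big)\,\E f(\bB+F).
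\end{equation}

\paragraph{The local limit}
Let $B_r(v)$ be the subgraph induced by the vertices within distance $r$ of $v$. Let $\TT$ be the Galton--Watson tree with $\Po(d)$ offspring and root $o$, and let $\TT_r$ be its restriction to depth at most $r$. We use two standard facts: the number of edges of $B_r(1)$ has all moments bounded uniformly in $n$, and the isomorphism class of $B_r(1)$ converges in total variation to that of $\TT_r$.

On a tree $T$, the \emph{broadcast measure} $\nu_T$ gives one vertex a uniform spin, and makes the edge products $\sigma_u\sigma_v$ independent with mean $-\theta$. For finite $T$ it is proportional to $\prod_{uv\in T}(1-\theta\sigma_u\sigma_v)$.

\begin{lemma}\label{lem:local}
Suppose $\E\langle R_{1,2}^2\rangle\to0$ along a sequence of values of $n$. Then the following hold along that sequence.
\begin{enumerate}
\item[(a)] For every fixed labelled tree $F$, the marginal of $\mu_{\bA+F}$ on $V(F)$ tends to $\nu_F$ in probability.
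\item[(b)] For every $r$, the ball $B_r(1)$ with spins drawn from $\mu_\bA$ converges in total variation, up to isomorphism, to $\TT_r$ with broadcast spins.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\langle\sigma_i\rangle=0$. For a fixed set $S$ with $|S|\ge2$, symmetry gives
\[
\E\Big\langle\prod_{i\in S}\sigma_i\Big\rangle^2=\E\langle R_{1,2}^{|S|}\rangle+O(1/n)\to0 .
\]
So the marginal of $\mu_\bA$ on $V(F)$ tends to the uniform measure. Adding $F$ reweights it by $\prod_{uv\in F}(1-\theta\sigma_u\sigma_v)$, which proves (a).

Conditionally on $B_r(1)=F$, the matrix $\bA$ is distributed as $F$ plus a copy of $\bA$ conditioned to vanish on a set of $O(n)$ pairs. That event has probability bounded below, so the convergence in (a) survives the conditioning. All labelled copies of $F$ are equivalent by symmetry, and (b) follows.
\end{proof}

\paragraph{Disorder chaos and stable algorithms}
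Besides Theorem~\ref{thm:chaos}, we need the following bound, which is proved in Section~\ref{sec:overlap}.

\begin{proposition}\label{prop:overlap}
If $d>1$ and $\beta>\beta^\dag(d)$, then $\liminf_{n\to\infty}\E\langle R_{1,2}^2\rangle>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\rho(\mu,\nu)$ be the mean of $|R_{1,2}|$ under $\mu\otimes\nu$. By Cauchy--Schwarz, $|\rho(\mu,\nu)-\rho(\mu,\nu')|\le W_{2,n}(\nu,\nu')$. Applying this twice gives
\begin{equation}\label{eq:tri}
\langle R_{1,2}^2\rangle\le\rho(\mu_\bA,\mu_\bA)\le W_{2,n}(\mu_\bA,\mu^\alg_\bA)+W_{2,n}(\mu^\alg_\bA,\mu^\alg_{\bA_t})+\rho(\mu_\bA,\mu^\alg_{\bA_t}).
\end{equation}
Let $c_{ij}(\bA)$ and $c^\alg_{ij}(\bA)$ be the means of $\sigma_i\sigma_j$ under $\mu_\bA$ and $\mu^\alg_\bA$. Since $\bA$ and $\bA_t$ are independent and identically distributed given $\bA^\circ$,
\[
\E\rho(\mu_\bA,\mu^\alg_{\bA_t})^2\le\frac1{n^2}\sum_{i,j}\E\big[c_{ij}(\bA)c^\alg_{ij}(\bA_t)\big]
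\le\Big(\frac1{n^2}\sum_{i,j}\E\big[\E[c_{ij}(\bA)\mid\bA^\circ]^2\big]\Big)^{1/2}
=\big(\E\langle R_{1,2}^2\rangle_{\bA,\bA_t}\big)^{1/2}.
\]
This tends to zero by Theorem~\ref{thm:chaos}. Take expectations in \eqref{eq:tri}, let $n\to\infty$, and then let $t\to0$. By \eqref{eq:stable} and Proposition~\ref{prop:overlap}, the theorem holds with $c=\liminf_n\E\langle R_{1,2}^2\rangle$.
\end{proof}

\section{Interpolating between two copies of the model}\label{sec:interp}

In this section $\beta>0$. Colour each edge red or blue independently with probability $1/2$. The red edges form a matrix $\bA^\red$ with independent $\Po(d/4n)$ entries. For a finite tree $T$ with root $o$ and arbitrarily oriented edges, put
\[
\varphi^T_i=\sum_{\substack{x:V(T)\to[n]\text{ injective}\\ x(o)=i}}\ \prod_{e\in E(T)}\bA^\red_{x(e)},\qquad
M_T(\sigma)=\frac1n\sum_i\varphi^T_i\sigma_i .
\]
Each $\varphi^T_i$ is bounded by a power of the size of a ball of fixed radius, so it has bounded moments of all orders. Our goal is the following.

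\begin{proposition}\label{prop:nolocal}
For every $T$, we have $\E\langle|M_T|\rangle\to0$ as $n\to\infty$.
\end{proposition}

We begin with the standard interpolation formula~\cite{FL,BGT}. Split $N=n_1+n_2$ vertices into blocks $V_1,V_2$ of sizes $n_1,n_2$. For a finite set $I$ of replica indices, define the \emph{multi-overlaps}
\[
Q^b_I=\frac1{n_b}\sum_{i\in V_b}\prod_{l\in I}\sigma^l_i,\qquad Q^b_k=Q^b_{\{1,\dots,k\}}\qquad(b=1,2).
\]

\begin{lemma}\label{lem:interp}
For $s\in[0,1]$ and $d'>0$, let $\bB_s$ have independent Poisson entries with means
\[
(1-s)\sum_{b=1,2}\frac{d'}{2n_b}\one\{i,j\in V_b\}+s\,\frac{d'}{2N}.
\]
Let $a(\sigma)>0$ be random weights on $\Omega_{n_1}\times\Omega_{n_2}$, independent of $\bB_s$ and with integrable logarithms. Then
\[
\frac{d}{ds}\,\E\log\sum_\sigma a(\sigma)\e^{-\beta H(\sigma;\bB_s)}=\frac{d'n_1n_2}{2N}\,\Delta,\qquad
\Delta=\sum_{k\ge1}\frac{\theta^k}k\,\E\big\langle(Q^1_k-Q^2_k)^2\big\rangle\ge0,
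\]
where $\langle\cdot\rangle$ refers to the weights $a(\sigma)\e^{-\beta H(\sigma;\bB_s)}$.
\end{lemma}
\begin{proof}
The derivative with respect to the mean of entry $(i,j)$ is
\[
\E\log\langle\e^{-\beta\sigma_i\sigma_j}\rangle=\log\cosh\beta-\sum_{k\ge1}\frac{\theta^k}k\E\langle\sigma_i\sigma_j\rangle^k .
\]
The sum of all the means does not depend on $s$, so the constant term cancels. Now use
$\sum_{i\in V_b,j\in V_{b'}}\langle\sigma_i\sigma_j\rangle^k=n_bn_{b'}\langle Q^b_kQ^{b'}_k\rangle$
and the identity
\[
n_1q_1^2+n_2q_2^2-\frac{(n_1q_1+n_2q_2)^2}N=\frac{n_1n_2}N(q_1-q_2)^2.\qedhere
\]
\end{proof}

Let $F_n=\E\log\sum_{\sigma\in\Omega_n}\e^{-\beta H(\sigma;\bA)}$. Let $F_{n_1,n_2}$ be the same quantity for the graph on $N$ vertices, with the sum taken over $\Omega_{n_1}\times\Omega_{n_2}$.

\begin{corollary}\label{cor:double}
$F_{n,n}=2F_n+o(n)$.
\end{corollary}
\begin{proof}
We claim that
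\[
F_{n_1}+F_{n_2}\le F_{n_1,n_2}\le F_N+O(\log N).
\]
The first inequality is Lemma~\ref{lem:interp} with $a=1$. The second is trivial for the unconstrained model. For bisections, each element of $\Omega_{n_1}\times\Omega_{n_2}$ can be mapped into $\Omega_N$ by flipping at most one spin. This map is at most $(N+1)$-to-one, and it changes $H$ by at most twice the maximum degree, whose mean is $O(\log N)$. This proves the claim.

Since $F_n=O(n)$, the de Bruijn--Erd\H{o}s lemma on nearly superadditive sequences shows that $F_n/n$ converges. The corollary follows from the claim with $n_1=n_2=n$.
\end{proof}

Now take two blocks of size $n$, and define a system on $\Omega_n\times\Omega_n$ with parameters $s\in[0,1]$ and $h\ge0$. The red edges are distributed as $\bB_0$ and the blue edges independently as $\bB_s$, both with $d'=d/2$. Thus red edges never join different blocks. Put $M_b=\frac1n\sum_{i\in V_b}\varphi^T_i\sigma_i$ and give $\sigma$ the weight
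\[
\exp\big(-\beta H(\sigma)+hn(M_1-M_2)\big),
\]
where $H$ includes the edges of both colours. Write $\langle\cdot\rangle_{s,h}$ for the Gibbs average, and $n\Psi(s,h)$ for the expected logarithm of the partition function. The fields depend only on the red edges, so Lemma~\ref{lem:interp} gives
\begin{equation}\label{eq:ds}
\partial_s\Psi(s,h)=\frac d8\,\Delta(s,h)\ge0 .
\end{equation}

\begin{lemma}\label{lem:sync}
There is a constant $C$, and for each $\epsilon>0$ a constant $C_\epsilon$, such that for all $n$, $s$ and $h$,
\[
\big|\E\langle M_1-M_2\rangle_{s,h}\big|\le C(\epsilon+h)+C_\epsilon\big(\sqrt{\Delta(s,h)}+1/n\big).
\]
\end{lemma}
\begin{proof}
Let $m=|E(T)|$. For an injective map $x:V(T)\to V_b$, let $\langle\cdot\rangle^{x}$ be the Gibbs average after the red edges $x(T)$ have been added. By \eqref{eq:stein},
\[
\E\langle M_b\rangle_{s,h}=(d/4)^m\avg_x\E\langle\sigma_{x(o)}\rangle^x+O(1/n).
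\]
Adding these edges has two effects. It multiplies the weight by a constant times
\[
w_x(\sigma)=\prod_{uv\in E(T)}(1-\theta\sigma_{x(u)}\sigma_{x(v)}),
\]
and it changes the fields. The total change $\sum_i|\delta\varphi^T_i|$ is the number of new embeddings of $T$. These lie within bounded distance of $x(T)$, so their expected number is $O(1)$. Changing all log-weights by at most $\eta$ changes the mean of a spin by at most $\eta$. Therefore
\[
\E\langle M_b\rangle_{s,h}=(d/4)^m\,\E\avg_{x:V(T)\to V_b}\frac{\langle\sigma_{x(o)}w_x\rangle_{s,h}}{\langle w_x\rangle_{s,h}}+O(h+1/n).
\]
Here the average may be taken over all maps, since only an $O(1/n)$ fraction of them are not injective.

Choose a polynomial $p$ within $\epsilon$ of $u\mapsto1/u$ on $[(1-\theta)^m,(1+\theta)^m]$. Replacing $1/\langle w_x\rangle$ by $p(\langle w_x\rangle)$ costs $O(\epsilon)$. Using $\ell=\deg p+1$ replicas, we can write $\langle\sigma_{x(o)}w_x\rangle\,p(\langle w_x\rangle)$ as the Gibbs average of a fixed linear combination of monomials
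\[
\prod_{u\in V(T)}\prod_{l\in I_u}\sigma^l_{x(u)},\qquad I_u\subseteq\{1,\dots,\ell\}.
\]
The average of such a monomial over $x$ is $\prod_uQ^b_{I_u}$. We thus obtain the same polynomial in the multi-overlaps for both blocks. The two resulting expectations differ by at most a constant, depending on $\epsilon$, times $\max_{k\le\ell}\E\langle|Q^1_k-Q^2_k|\rangle_{s,h}$. By Cauchy--Schwarz this maximum is at most $\sqrt{\ell\theta^{-\ell}\Delta(s,h)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nolocal}]
Applying Lemma~\ref{lem:interp} first to the blue and then to the red edges, and using Corollary~\ref{cor:double}, we get for all $s$
\begin{equation}\label{eq:flat}
\Psi(s,0)\le\Psi(1,0)\le F_{n,n}/n=\Psi(0,0)+o(1).
\end{equation}
Fix $h>0$. We have $|\Psi(s,h)-\Psi(s,0)|\le2h\,\E\varphi^T_1$, so $\Psi(1,h)-\Psi(0,h)\le Ch+o(1)$. By \eqref{eq:ds}, there is $s=s(n,h)$ with $\Delta(s,h)\le C'h+o(1)$. For this $s$, we use \eqref{eq:ds}, convexity in $h$, and \eqref{eq:flat} in turn:
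\begin{equation}\label{eq:upper}
\Psi(0,h)\le\Psi(s,h)\le\Psi(s,0)+h\,\E\langle M_1-M_2\rangle_{s,h}\le\Psi(0,0)+h\,\E\langle M_1-M_2\rangle_{s,h}+o(1).
\end{equation}
At $s=0$ the blocks are independent copies of the original model, with opposite fields. Spin-flip symmetry and Jensen's inequality give
\begin{equation}\label{eq:lower}
\Psi(0,h)-\Psi(0,0)=\frac2n\E\log\langle\cosh(hnM_T)\rangle\ge2h\,\E\langle|M_T|\rangle-\frac{2\log2}n .
\end{equation}
Combining \eqref{eq:upper}, \eqref{eq:lower} and Lemma~\ref{lem:sync},
\[
2\limsup_{n\to\infty}\E\langle|M_T|\rangle\le C(\epsilon+h)+C_\epsilon\sqrt{C'h}.
\]
Let $h\to0$ and then $\epsilon\to0$.
\end{proof}

\section{Disorder chaos at fixed degree}\label{sec:chaos}

In this section we prove Theorem~\ref{thm:chaos}. Let $\lambda=d/2n$. The orthonormal Charlier polynomials $\chi_k$ for $\Po(\lambda)$ are defined by
\[
\sum_{k\ge0}z^k\sqrt{\lambda^k/k!}\,\chi_k(x)=\e^{-\lambda z}(1+z)^x .
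\]
For an oriented multigraph $J$ on $[n]$ with $|J|$ edges, put $\chi_J=\prod_e\chi_{J_e}(\bA_e)$. These functions form an orthonormal basis of $L^2$. Let $D_ef(\bA)=f(\bA+e)-f(\bA)$ and $D_J=\prod_eD_e^{J_e}$, and write $J!=\prod_eJ_e!$. The generating function yields
\begin{equation}\label{eq:charlier}
\begin{gathered}
\E[\chi_J(\bA)\chi_{J'}(\bA_t)]=(1-t)^{|J|}\one\{J=J'\},\qquad
D_e\chi_J=\sqrt{J_e/\lambda}\,\chi_{J-e},\\
\E[f\chi_J]=\sqrt{\lambda^{|J|}/J!}\;\E[D_Jf].
\end{gathered}
\end{equation}
Write $c_{ij}(\bA)=\langle\sigma_i\sigma_j\rangle$ and $c=c_{12}$.

\begin{lemma}\label{lem:forest}
Let $\beta>0$. Let $F$ be a fixed oriented forest on a vertex set $X$ containing $1$ and $2$ in different components. Let $U$ be a fixed oriented multigraph without isolated vertices, possibly empty. Let $S$ be the sum of $\chi_J$ over all copies $J$ of $U$ on $[n]\setminus X$, normalized so that $\E S^2=1$. Then $\E[S(\bA)c(\bA+F)]\to0$.
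\end{lemma}
\begin{proof}
Let $\bar S$ be the normalized sum over all copies of $U$ on $[n]$. It is invariant under relabelling. We first show that
\begin{equation}\label{eq:Sbar}
\|\bar S(\bA+F)-S(\bA)\|_2\to0 .
\end{equation}
We have $\bar S(\bA+F)=\sum_{F'\subseteq E(F)}D_{F'}\bar S(\bA)$. Only an $O(1/n)$ fraction of the copies of $U$ meet $X$, so $\|\bar S-S\|_2^2=O(1/n)$. This handles $F'=\emptyset$. A nonempty $F'$ is a forest, so it covers at least $|F'|+1$ vertices, and the fraction of copies of $U$ that contain it is $O(n^{-|F'|-1})$. By \eqref{eq:charlier},
\[
\|D_{F'}\bar S\|_2^2=O(\lambda^{-|F'|}n^{-|F'|-1})=O(1/n).
\]
This proves \eqref{eq:Sbar}. It remains to show that $\E[(\bar Sc)(\bA+F)]\to0$.

Let $T_1,\dots,T_q$ be the components of $F$, with $T_1$ rooted at $1$, $T_2$ rooted at $2$, and the others rooted arbitrarily. Then $F$ has $|X|-q$ edges. Apply \eqref{eq:stein} to the red edges and average over relabellings:
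\[
\E[(\bar Sc)(\bA+F)]=(1+o(1))\Big(\frac4d\Big)^{|X|-q}\,\E\Big[\bar S\cdot n^{-q}\sum_{\substack{x:X\to[n]\\\text{injective}}}c_{x(1)x(2)}\prod_{e\in E(F)}\bA^\red_{x(e)}\Big].
\]
We now allow the images of different components to intersect. The number of intersecting pairs of embeddings of two trees is at most $\sum_i\sum_{T,T'}\varphi^T_i\varphi^{T'}_i$, where $T,T'$ range over the rootings of those trees. It is therefore $O(n)$ in every $L^p$, and the normalized sum changes by $O(1/n)$ in $L^2$. That sum becomes
\[
\langle M_{T_1}M_{T_2}\rangle\prod_{j\ge3}\bar\varphi^{T_j},\qquad\text{where }\bar\varphi^T=\frac1n\sum_i\varphi^T_i .
\]
Its absolute value is at most $\langle|M_{T_1}|\rangle\prod_{j\ge2}\bar\varphi^{T_j}$. All these factors have bounded moments, and the first tends to zero in probability by Proposition~\ref{prop:nolocal}. So the product tends to zero in $L^2$. Since $\|\bar S\|_2=1$, Cauchy--Schwarz completes the proof.
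\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
The case $\beta=0$ is immediate, so let $\beta>0$. By symmetry and \eqref{eq:charlier},
\[
\E\langle R_{1,2}^2\rangle_{\bA,\bA_t}=\E[c(\bA)c(\bA_t)]+O(1/n)=\sum_J(1-t)^{|J|}\E[c\chi_J]^2+O(1/n).
\]
The terms with $|J|>k$ contribute at most $(1-t)^k$. It suffices to prove that $\sum_{|J|\le k}\E[c\chi_J]^2\to0$ for each $k$.

Write $J=J'+J''$, where $J'$ is the union of the components containing $1$ or $2$. Let $X\supseteq\{1,2\}$ be the vertex set of $J'$. Then
\begin{equation}\label{eq:split}
\E[c\chi_J]^2=\frac{\lambda^{|J'|}}{J'!}\,\E[\chi_{J''}D_{J'}c]^2 .
\end{equation}
There are finitely many isomorphism types of $J'$ with $1$ and $2$ marked, and each has at most $n^{|X|-2}$ copies. We always have $|J'|\ge|X|-2$. Equality holds only when $J'$ consists of two disjoint trees, one containing $1$ and the other $2$.

Suppose $|J'|>|X|-2$. Since $|D_{J'}c|\le2^k$, Bessel's inequality bounds the sum of \eqref{eq:split} over $J''$ by $4^k\lambda^{|J'|}$. The whole type therefore contributes $O(1/n)$.

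Suppose $|J'|=|X|-2$. Then $n^{|X|-2}\lambda^{|J'|}=O(1)$, and all copies of $J'$ contribute equally. So it is enough to fix $J'$ and show that $\sum_{J''}\E[\chi_{J''}D_{J'}c]^2\to0$, where $J''$ avoids $X$ and $|J''|\le k$. There are finitely many isomorphism types $U$ of $J''$. By symmetry, the copies of $U$ contribute exactly $\E[S\,D_{J'}c]^2$, with $S$ as in Lemma~\ref{lem:forest}. Finally, $D_{J'}c$ is a signed sum of the functions $c(\bA+F)$ over spanning subforests $F$ of $J'$. The lemma applies to each of them.
\end{proof}

\section{The overlap above the Kesten--Stigum bound}\label{sec:overlap}

For a multigraph $G$ on $[n]$, $x\in\mathbb R$ and $y\in\mathbb R^n$, define
\[
\mathcal Q_{G,x}(y)=(1-x^2)\sum_vy_v^2+\sum_{uv\in E(G)}\big(x^2(y_u^2+y_v^2)-2xy_uy_v\big).
\]
For simple $G$, this is the quadratic form of the \emph{Bethe Hessian} $\mathcal H(x)=I-x\,\mathrm{Adj}+x^2(\mathrm{Deg}-I)$. We use two results about the non-backtracking matrix $\mathcal B$ of $G$. The Ihara--Bass formula~\cite{Bass} states that
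\[
\det(I-x\mathcal B)=(1-x^2)^{|E(G)|-n}\det\mathcal H(x).
\]
By~\cite[Theorem 3]{BLM}, if $G\sim G(n,d/n)$ with $d>1$, then with high probability one eigenvalue of $\mathcal B$ is $d+o(1)$ and all the others have modulus at most $\sqrt d+o(1)$.

\begin{lemma}\label{lem:bethe}
Let $d>1$ and $-1/\sqrt d<x<0$. For any random vectors $y\in[-K,K]^n$, with $K$ fixed and $y$ allowed to depend on $\bA$, we have $\liminf_n\frac1n\E\mathcal Q_{\bA,x}(y)\ge0$.
\end{lemma}
\begin{proof}
Let $G\sim G(n,d/n)$. With high probability $\mathcal B$ has no real eigenvalue in $(-\infty,1/x]$, so $\mathcal H(x')$ is invertible for all $x'\in[x,0]$. As $\mathcal H(0)=I$, the matrix $\mathcal H(x)$ is then positive definite. Also $\mathcal Q_{G,x}(y)/n$ is bounded in $L^2$, so the claim holds for $G$.

Deleting the loops of $\bA$ and merging its parallel edges gives $G(n,1-\e^{-d/n})$. Hence $\bA$ and $G$ can be coupled to differ in $O(1)$ edges in expectation. Each such edge changes the form by $O(K^2)$.
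\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
Suppose that $\E\langle R_{1,2}^2\rangle\to0$ along a subsequence. Put $\kappa=-\theta$ and $z=1/(d\kappa)$. Then $z<0$ and $dz^2=1/(d\theta^2)<1$. Let $a=1/(1-dz^2)$.

On $\TT$ with broadcast spins, let $N_L=z^L\sum_{\dist(o,u)=L}\sigma_u$. This is a martingale with $\E[N_L\mid\sigma_o]=\sigma_o$. Conditioning on the first generation gives $\E N_L^2=1+dz^2\,\E N_{L-1}^2$. Therefore $\E N_L^2\to a$, and also $\E N_LN_{L-1}=\E N_{L-1}^2\to a$.

On the graph, draw $\sigma\sim\mu_\bA$ and let $y_v$ be $z^L\sum_{\dist(u,v)=L}\sigma_u$, truncated to $[-K,K]$. By Lemma~\ref{lem:local}(b) and uniform integrability of the degrees, along the subsequence
\begin{equation}\label{eq:Qlimit}
\frac1n\E\mathcal Q_{\bA,x}(y)\longrightarrow(1-x^2)\,\E y_o^2+d\,\big(x^2\,\E'y_u^2-x\,\E'y_uy_v\big).
\end{equation}
On the right, $\E$ refers to $\TT$. The expectation $\E'$ refers to two independent copies of $\TT$ whose roots $u,v$ are joined by an edge, again with broadcast spins.

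Let $K\to\infty$, which removes the truncation by dominated convergence. Then $y_u=N_L^u+zN_{L-1}^v$ and $y_v=N_L^v+zN_{L-1}^u$, where the superscript names the copy. Martingales from different copies have covariance $\kappa$. So as $L\to\infty$,
\[
\E y_o^2\to a,\qquad\E'y_u^2\to a(1+z^2)+2z\kappa,\qquad\E'y_uy_v\to2za+\kappa(1+z^2).
\]
Set $x=\xi z$. Using $dz\kappa=1$ and $dz^2a=a-1$, the right side of \eqref{eq:Qlimit} tends to
\[
a-(2a-1+z^2)\xi+(a-1+z^2)\xi^2=(1-\xi)\big(a-(a-1+z^2)\xi\big).
\]
Since $z^2<1$, this is negative for $\xi$ slightly larger than $1$. For such $\xi$ we still have $-1/\sqrt d<x<0$. Taking $L$ and then $K$ large contradicts Lemma~\ref{lem:bethe}.
\end{proof}

\section{Stable sampling below the Kesten--Stigum bound}\label{sec:alg}

In this section $d\theta^2<1$, and $\beta$ may be negative in the bisection model. By Lemma~\ref{lem:second} in the appendix, $\E\langle R_{1,2}^2\rangle\to0$, so Lemma~\ref{lem:local} applies.

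\subsection{The algorithm}

We recall the basic facts of stochastic localization~\cite{Eld,EM}. Let $\pi$ be a probability measure on $\{-1,1\}^V$, with $V$ finite. Let $m(y)$ and $C(y)$ be the mean and covariance of the tilted measure proportional to $\e^{y\cdot\sigma}\pi(\sigma)$. Draw $\sigma\sim\pi$ and observe $Y(s)=s\sigma+B(s)$, where $B$ is an independent standard Brownian motion. Then $m(Y(s))$ is the conditional mean of $\sigma$ given the observations up to time $s$. The \emph{innovation process}
\[
W(s)=Y(s)-\int_0^sm(Y(s'))\,ds'
\]
is a standard Brownian motion, and
\begin{equation}\label{eq:sde}
dm(Y(s))=C(Y(s))\,dW(s).
\end{equation}
Since $m$ is Lipschitz, the equation $y(s)=w(s)+\int_0^sm(y(s'))\,ds'$ has a unique solution $y=\Phi(w)$ for each continuous $w$. The map $\Phi$ is Lipschitz in the uniform norm on bounded time intervals, and $Y=\Phi(W)$.

The algorithm has three parameters: a radius $r$, a time $\tau$, and a number of steps $N$.
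\begin{enumerate}
\item For each vertex $u$, sample an independent Brownian motion $W_u$ at the times $j\tau/N$, $j\le N$.
\item For each vertex $v$ such that $B_r(v)$ is a tree, take $\pi=\nu_{B_r(v)}$. Approximate $\Phi(W|_{B_r(v)})(\tau)$ by $N$ Euler steps, and let $\hat Y_v$ be the coordinate at $v$. For the other vertices set $\hat Y_v=0$.
\item Output $\hat\sigma_v=1$ if $\hat Y_v\ge0$, and $\hat\sigma_v=-1$ otherwise.
\end{enumerate}
On a tree, belief propagation computes $m(y)$ in linear time, so the expected running time is $O(n)$. If we run the algorithm on $\bA$ and $\bA_t$ with the same $W$, the outputs agree at every vertex whose $r$-ball is unchanged. The ball of a given vertex changes with probability $O_r(t)$, so the algorithm is stable.

\subsection{Localization on the Poisson tree}

\begin{lemma}\label{lem:cov}
Consider arbitrary tilts of the broadcast measures on two finite trees, both containing a path $v_0,\dots,v_\ell$. Let $m,m'$ be their means and $C,C'$ their covariances. Then $|C(v_0,v_\ell)|\le|\theta|^\ell$, and
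\[
\big(C(v_0,v_\ell)-C'(v_0,v_\ell)\big)^2\le K_0\,\theta^{2\ell}(\ell+1)\sum_{i=0}^\ell(m_{v_i}-m'_{v_i})^2,\qquad K_0=\frac{36}{(1-|\theta|)^4}.
\]
\end{lemma}
\begin{proof}
The spins along the path form a Markov chain. For some $a_i\in(-1,1)$,
\[
\E[\sigma_{v_i}\mid\sigma_{v_{i-1}}=\zeta]=\frac{a_i-\theta\zeta}{1-a_i\theta\zeta}\qquad(\zeta=\pm1).
\]
This is an affine function of $\zeta$ with slope $k_i=-\theta(1-a_i^2)/(1-\theta^2a_i^2)$, and $|k_i|\le|\theta|$. Hence $C(v_0,v_\ell)=(1-m_{v_0}^2)\prod_ik_i$, which gives the first bound.

Put $\delta_i=|m_{v_i}-m'_{v_i}|$. Averaging over $\zeta$ expresses $m_{v_i}$ as a function of $a_i$ and $m_{v_{i-1}}$. Its derivative in $a_i$ is at least $(1-|\theta|)/(1+|\theta|)$, and its derivative in $m_{v_{i-1}}$ is $k_i$. So
\[
|a_i-a_i'|\le\frac{1+|\theta|}{1-|\theta|}(\delta_{i-1}+\delta_i).
\]
Since $|dk_i/da_i|\le2|\theta|/(1-\theta^2)$, we get $|k_i-k_i'|\le L|\theta|(\delta_{i-1}+\delta_i)$ with $L=2/(1-|\theta|)^2$. Telescoping the product gives $|C(v_0,v_\ell)-C'(v_0,v_\ell)|\le3L|\theta|^\ell\sum_i\delta_i$. Now apply Cauchy--Schwarz.
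\end{proof}

For vertices $v,c$ of $\TT$, define
\[
\mathcal M(v,c)=K_0\sum_{P}\theta^{2|P|}(|P|+1).
\]
The sum runs over the simple paths $P$ that start at $v$ and contain $c$, and $|P|$ is the number of edges of $P$.

\begin{lemma}\label{lem:count}
There is $K=K(d,\theta)$ such that $\E(\mathcal M^k\one)(o)\le K^kk!$ for all $k$.
\end{lemma}
\begin{proof}
The quantity $(\mathcal M^k\one)(o)$ is a sum over sequences $(P_1,c_1),\dots,(P_k,c_k)$ in which $P_i$ starts at $c_{i-1}$ and contains $c_i$, with $c_0=o$. Let $U_i=\{o\}\cup P_1\cup\dots\cup P_i$, a subtree containing the root. The path $P_i$ stays in $U_{i-1}$ up to some vertex $x_i$, and then follows $j_i\ge0$ new edges away from the root.

Label vertices in order of first appearance, and record $x_i$, $j_i$ and the position of $c_i$ on $P_i$ for each $i$. This record determines $U_k$ as an abstract rooted tree. The sequences with a given record correspond to the injective root-preserving embeddings of $U_k$ in $\TT$. The factorial moments of $\Po(d)$ are the powers of $d$, so the expected number of embeddings is $d^{j_1+\dots+j_k}$.

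The tree $U_{i-1}$ is a union of at most $i$ paths, and a path has at most two vertices at a given distance from $c_{i-1}$. So there are at most $2i$ choices of $x_i$ at distance $b$ from $c_{i-1}$. There are then $b+j_i+1$ choices for $c_i$. Summing over step $i$ therefore contributes a factor of at most
\[
2iK_0\sum_{b,j\ge0}\theta^{2b}(d\theta^2)^j(b+j+1)^2=:Ki .\qedhere
\]
\end{proof}

Now draw broadcast spins $\sigma$ on $\TT$, and let $Y(s)=s\sigma+B(s)$. Let $m_u(s)$ be the conditional mean of $\sigma_u$ given $\TT$ and all of $Y(s)$, and put $W_u(s)=Y_u(s)-\int_0^sm_u(s')\,ds'$. Write $\Phi^r$ for the solution map of $\nu_{\TT_r}$.

\begin{proposition}\label{prop:tree}
For every $\tau$, we have $\Phi^r(W|_{\TT_r})_o(\tau)\to Y_o(\tau)$ in probability as $r\to\infty$.
\end{proposition}
\begin{proof}
For $\theta=0$ the coordinates decouple and the claim is clear. Let $\theta\ne0$, and condition on $\TT$.

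Drive the equations on $\TT_r$ and $\TT_R$, $r\le R$, by one family of independent Brownian motions. Let $m^r(s)$ and $m^R(s)$ be the resulting mean processes, both of which start at zero. Set
\[
D^{r,R}_v(s)=\E\big(m^r_v(s)-m^R_v(s)\big)^2\quad(v\in\TT_r),\qquad D_v^{r,R}(s)=1\quad(v\notin\TT_r).
\]
By \eqref{eq:sde}, the It\^o isometry and Lemma~\ref{lem:cov}, every $v\in\TT_r$ satisfies
\begin{equation}\label{eq:system}
D^{r,R}_v(s)\le\int_0^s\sum_c\mathcal M(v,c)D^{r,R}_c(s')\,ds' .
\end{equation}
Here a Brownian coordinate $u\in\TT_R\setminus\TT_r$ contributes at most $\theta^{2\dist(v,u)}$ to the integrand. This is covered by the right side because $D_u^{r,R}=1$.

Since $\mathcal M(o,v)>0$, we have $(\mathcal M^k\one)(v)\le(\mathcal M^{k+1}\one)(o)/\mathcal M(o,v)$. So Lemma~\ref{lem:count} shows that for almost every tree and all $v$,
\begin{equation}\label{eq:summable}
\sum_{k\ge0}\frac{(\mathcal M^k\one)(v)}{(2K)^kk!}<\infty .
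\end{equation}
Let $D_v(s)=\limsup_{r\to\infty}\sup_{R\ge r}D^{r,R}_v(s)\le4$. The rows of $\mathcal M$ are summable, so by the reverse Fatou lemma $D$ satisfies \eqref{eq:system} at every vertex of $\TT$. Suppose $D$ vanishes on $[0,s_0]$. Iterating $k$ times gives
\[
D_v(s_0+s)\le4s^k(\mathcal M^k\one)(v)/k! .
\]
By \eqref{eq:summable}, this tends to zero for $s\le1/2K$. Induction on time shows that $D\equiv0$.

Let $W^R$ be the innovation process of $Y|_{\TT_R}$ for the measure $\nu_{\TT_R}$. It is a Brownian motion, and $Y|_{\TT_R}=\Phi^R(W^R)$. Hence
\[
\E\big|Y_o(\tau)-\Phi^r(W^R|_{\TT_r})_o(\tau)\big|\le\int_0^\tau\sqrt{D_o^{r,R}(s)}\,ds .
\]
The right side tends to zero as $r\to\infty$, uniformly in $R\ge r$. For fixed $r$, martingale convergence of the conditional means gives $W^R\to W$ in probability as $R\to\infty$, uniformly on $\TT_r\times[0,\tau]$. Since $\Phi^r$ is continuous, the proposition follows.
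\end{proof}

\subsection{From the tree to the graph}

On the graph, draw $\sigma\sim\mu_\bA$ and let $Y(s)=s\sigma+B(s)$. Let $m^\bA_u(s)$ be the conditional mean of $\sigma_u$ given $\bA$ and $Y(s)$, and let $W^\bA$ be the innovation process. If $B_R(u)$ is a tree, let $m^{[R]}_u(s)$ be the mean at $u$ of $\nu_{B_R(u)}$ tilted by $Y(s)$. Otherwise set $m_u^{[R]}(s)=0$. The next lemma is a form of boundary irrelevance; compare~\cite{ACGP}.

\begin{lemma}\label{lem:means}
For every $\tau$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\int_0^\tau\E\big(m^\bA_1(s)-m^{[R]}_1(s)\big)^2\,ds=0 .
\]
\end{lemma}
\begin{proof}
We treat $\Omega_n=\{-1,1\}^n$ here, and bisections in Appendix~\ref{app:bis}. Suppose $B_R(1)$ is a tree. Let $\tilde m$ be the conditional mean of $\sigma_1$ given $\bA$, $Y(s)$ and the spins at distance $R$ from vertex $1$. By the Markov property, $\tilde m$ is given by the same formula as on the tree $B_R(1)$. Since $m_1^\bA(s)=\E[\tilde m\mid\bA,Y(s)]$, Jensen's inequality gives
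\[
\E\big(m^\bA_1(s)-m_1^{[R]}(s)\big)^2\le\E\big[(\tilde m-m_1^{[R]}(s))^2;\ B_R(1)\text{ is a tree}\big]+o(1).
\]
By Lemma~\ref{lem:local}(b), the right side converges to the same expectation on $\TT_R$.

On $\TT_R$, reveal the spins at depth $R$ one at a time. The conditional means of $\sigma_o$ form a martingale from $m_o^{[R]}(s)$ to $\tilde m$. At each step the new mean is an affine function of the revealed spin. Its slope is at most $|\theta|^R$ in absolute value, by the proof of Lemma~\ref{lem:cov}. The expected number of steps is $d^R$, so
\begin{equation}\label{eq:BI}
\limsup_{n\to\infty}\E\big(m^\bA_1(s)-m_1^{[R]}(s)\big)^2\le(d\theta^2)^R .
\end{equation}
Integrating over $s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
We claim that for fixed $r$ and $\tau$,
\begin{equation}\label{eq:conv}
\big(B_r(1),\ \sigma_1,\ W^\bA|_{B_r(1)}\big)\longrightarrow\big(\TT_r,\ \sigma_o,\ W|_{\TT_r}\big)
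\end{equation}
in distribution, with the uniform norm on $[0,\tau]$ for paths. Put $W^{[R]}_u(s)=Y_u(s)-\int_0^sm^{[R]}_u(s')\,ds'$, both on the graph and on the tree. With $W^{[R]}$ on both sides, \eqref{eq:conv} follows from Lemma~\ref{lem:local}(b) at radius $r+R$. On the tree, $W^{[R]}\to W$ as $R\to\infty$ by martingale convergence. On the graph, symmetry gives
\[
\E\sum_{u\in B_r(1)}\|W^\bA_u-W^{[R]}_u\|_\infty=\E\Big[|V(B_r(1))|\,\|W^\bA_1-W^{[R]}_1\|_\infty\Big].
\]
By Cauchy--Schwarz and Lemma~\ref{lem:means}, this vanishes as $n\to\infty$ and then $R\to\infty$. This proves \eqref{eq:conv}.

On the tree, $\sigma_oY_o(\tau)$ is normal with mean and variance $\tau$. Choose $\tau$ large, then $r$ large using Proposition~\ref{prop:tree}, and then $N$ large so that the Euler scheme is accurate. In this way we can arrange that the algorithm driven by $W$ has $\sigma_o\hat Y_o>0$ with probability at least $1-\epsilon^2/4$.

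On the graph, drive the algorithm by $W^\bA$. Given $\bA$, this is a standard Brownian motion, so $(\sigma,\hat\sigma)$ is a coupling of $\mu_\bA$ and $\mu_\bA^\alg$. The Euler scheme is continuous in the driving path, so \eqref{eq:conv} gives $\limsup_n\Pr[\hat\sigma_1\ne\sigma_1]\le\epsilon^2/4$. Therefore
\[
\limsup_{n\to\infty}\E\,W_{2,n}(\mu^\alg_\bA,\mu_\bA)\le\limsup_{n\to\infty}\big(4\Pr[\hat\sigma_1\ne\sigma_1]\big)^{1/2}\le\epsilon .
\]

Finally, each of these algorithms is stable and $\epsilon$ is arbitrary. By the triangle inequality, the Gibbs distribution itself satisfies \eqref{eq:stable}, and hence so does every family whose error tends to zero. Letting $\epsilon$ tend to zero sufficiently slowly with $n$ gives such a family with expected running time $O(n\log n)$.
\end{proof}

\appendix
\section{Estimates below the Kesten--Stigum bound}\label{app}

\subsection{Overlap and entropy}

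The following is a standard second moment calculation. We write $\Ent$ for Shannon entropy.

\begin{lemma}\label{lem:second}
Let $d\theta^2<1$, and assume $\beta\ge0$ if $\Omega_n=\{-1,1\}^n$. Then $\E\langle R_{1,2}^2\rangle\to0$, and
\[
\frac1n\E\Ent(\mu_\bA)\longrightarrow\log2-\frac d4\big((1+\theta)\log(1+\theta)+(1-\theta)\log(1-\theta)\big).
\]
\end{lemma}
\begin{proof}
Let $\tilde Z=\avg_{\sigma\in\Omega_n}\prod_{i,j}(1-\theta\sigma_i\sigma_j)^{\bA_{ij}}$, and write $\bar\sigma=\frac1n\sum_i\sigma_i$. Then $\E\tilde Z=\avg_\sigma\exp(-dn\theta\bar\sigma^2/2)$, which is bounded above and below by positive constants. For $\epsilon\ge0$,
\begin{align*}
\E\big[\tilde Z^2\langle\one\{|R_{1,2}|\ge\epsilon\}\rangle\big]
&=\avg_{\sigma^1,\sigma^2\in\Omega_n}\one\{|R_{1,2}|\ge\epsilon\}\exp\Big(\frac{dn}2\big(\theta^2R_{1,2}^2-\theta(\bar\sigma^1)^2-\theta(\bar\sigma^2)^2\big)\Big)\\
&\le Cn^2\e^{-(1-d\theta^2)n\epsilon^2/2}.
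\end{align*}
Indeed, $4^n/|\Omega_n|^2=O(n)$, and on the cube each of the $n+1$ values $q$ of the overlap has probability at most $\e^{-nq^2/2}$.

Taking $\epsilon=0$, the Paley--Zygmund inequality shows that $\tilde Z\ge\frac12\E\tilde Z$ with probability $\Omega(n^{-2})$. Adding or moving an edge changes $\log\tilde Z$ by $O(1)$. So Azuma's inequality, given the number of edges, and a Poisson tail bound yield
\[
\Pr\big[|\log\tilde Z-\E\log\tilde Z|\ge n^{3/4}\big]\le C\e^{-c\sqrt n}.
\]
Together with Jensen's inequality, these facts give $\E\log\tilde Z=O(n^{3/4})$. Hence $\tilde Z\ge\e^{-O(n^{3/4})}$ with high probability. The second moment bound with $\epsilon>0$ now shows that $\E\langle\one\{|R_{1,2}|\ge\epsilon\}\rangle\to0$.

Finally,
\[
\Ent(\mu_\bA)=\log|\Omega_n|+\log\tilde Z-\sum_{i,j}\bA_{ij}\langle\log(1-\theta\sigma_i\sigma_j)\rangle .
\]
Evaluate the expectation of the last sum using \eqref{eq:stein} and Lemma~\ref{lem:local}(a) for a single edge.
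\end{proof}

\subsection{Conditional means in the bisection model}\label{app:bis}

The bisection model lacks the Markov property, so we compare its entropy with that of the unconstrained model.

\begin{proof}[Proof of Lemma~\ref{lem:means} for bisections]
For either model, let $e_n(s)=\E(\sigma_1-m_1^\bA(s))^2$. Comparison with the estimator $\operatorname{sign}Y_1(s)$ gives $e_n(s)\le4\e^{-s/2}$. The I-MMSE identity~\cite{GSV} states that the mutual information between $\sigma$ and $Y(s)$ has derivative equal to half the total mean square error. Integrating over $s$,
\begin{equation}\label{eq:immse}
\frac1n\E\Ent(\mu_\bA)=\frac12\int_0^\infty e_n(s)\,ds .
\end{equation}
Let $g_R(s)$ be the mean square error at the root of $\TT_R$, given $Y(s)$ on $\TT_R$. It decreases to a limit $g(s)$ as $R\to\infty$. It depends on $\theta$ only through $|\theta|$, as one sees by flipping alternate generations. By orthogonality and Lemma~\ref{lem:local}(b),
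\begin{equation}\label{eq:pyth}
e_n(s)+\E\big(m_1^\bA(s)-m_1^{[R]}(s)\big)^2=\E\big(\sigma_1-m_1^{[R]}(s)\big)^2\longrightarrow g_R(s).
\end{equation}

For the unconstrained model at inverse temperature $|\beta|$, \eqref{eq:BI} and \eqref{eq:pyth} give $e_n\to g$ pointwise. By \eqref{eq:immse}, the limit in Lemma~\ref{lem:second} therefore equals $\frac12\int_0^\infty g$. That limit is even in $\theta$ and is the same for both models. So $\int_0^\infty e_n\to\int_0^\infty g$ in the bisection model as well.

In the bisection model, \eqref{eq:pyth} gives $\limsup_ne_n\le g$ pointwise. By dominated convergence $\int(e_n-g)_+\to0$, and hence $e_n\to g$ in $L^1(0,\infty)$. Using \eqref{eq:pyth} once more,
\[
\lim_{n\to\infty}\int_0^\tau\E\big(m_1^\bA(s)-m_1^{[R]}(s)\big)^2\,ds=\int_0^\tau\big(g_R(s)-g(s)\big)\,ds ,
\]
which tends to zero as $R\to\infty$.
\end{proof}

\end{document}
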